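# Quasi-affine Thron fractions of every period and every branching order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitonti, Deb and Sokal interpreted a four-parameter subfamily of the eight-parameter T-fraction with quasi-affine coefficients of period 2. They left the full family open, even when all eight parameters equal 1. We interpret the full 4p-parameter family for every period p. In particular, their sequence 1, 2, 6, 24, 124, 800, … counts the set partitions with n arcs in which every arc has an even number of enhanced crossings. We also give a class of increasing trees whose master T-fraction contains theirs as a special case, and extend it to branched T-fractions of every order. Finally, we find the asymptotics of the unbranched counting sequences for every p.

## 1. Introduction

A T-fraction is a formal power series

$$
\sum_{n\ge0}T_n(\alpha,\delta)\,t^n=
\cfrac1{1-\delta_1t-\cfrac{\alpha_1t}{1-\delta_2t-\cfrac{\alpha_2t}{1-\cdots}}}. \tag{1}
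$$

Pétréolle, Sokal and Zhu [PSZ] defined m-branched analogues $T_n^{(m)}$, with $T_n^{(1)}=T_n$. The coefficients are *quasi-affine of period p* if

$$
\alpha_{m+kp+c}=x_c+ku_c,\qquad \delta_{m+kp+c}=y_c+kv_c\qquad(k\ge0,\ 0\le c<p). \tag{2}
$$

The problem is to find a natural class of objects on which these 4p variables count 4p statistics.

### Previous results

- Elvey Price and Sokal [ES] solved the case m = p = 1, using augmented perfect matchings.
- Sokal and Zeng [SZ] solved the case m = 1, p = 2, δ = 0, using permutations.
- Some cases with δ = 0 and p ∈ {m, m+1} are interpreted by increasing trees in [PSZ, §12].
- Bitonti, Deb and Sokal [BDS] set out to solve the case m = 1, p = 2. Their main theorem [BDS, Theorem 3.18] is a master T-fraction for increasing interval-labeled restricted ternary trees (IRTs). It interprets the subfamily
$$\alpha_{2k-1}=ky,\quad \alpha_{2k}=kx,\quad \delta_{2k-1}=z,\quad \delta_{2k}=kw.$$

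In [BDS], the coefficients $\delta_{2k-1}$ can be made to grow only by inserting level-dependent multiplicities, which the authors call unnatural. Their Open Problem 1.1 asks for a natural interpretation of α = δ = (1,1,2,2,3,3,…). Their conjecture on vincular patterns has since been proved by Chen, Fu and Zeng [CFZ]. To my knowledge, Open Problem 1.1 has remained open.

### New results

1. **Theorem 1** interprets (2) for m = 1 and every p, with all 4p parameters free. The objects are undecorated set partitions. The case p = 2 solves Open Problem 1.1 and the full eight-parameter problem.
2. **Theorem 2** is a master T-fraction for increasing trees that strictly contains the main theorem of [BDS]. It also gives all eight parameters, and covers every even period.
3. **Theorem 3** interprets (2) for every m and every p divisible by m+1. A quasi-affine sequence of period p is also quasi-affine of period (m+1)p, so every quasi-affine branched T-fraction is a specialization.
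4. **Theorem 4** gives the asymptotic number of objects in Theorem 1, including the constant.

Several ingredients are known. The insertion encodings go back to Françon–Viennot [FV] and Flajolet [F]. The use of peaks in T-fractions is due to Roblet–Viennot [RV], and our ties are analogous to the dashed lines of [ES]. Enhanced crossings come from [CDDSY]. Our balance condition is Gauss's parity condition when p = 2, and in general resembles the mod-p index condition of virtual knot theory [BGHNW].

## 2. Definitions and statements

For an array $\mathsf a=(\mathsf a_{i,j})_{i,j\ge0}$ of indeterminates, write
$$\langle\mathsf a\rangle_k=\sum_{i+j=k}\mathsf a_{i,j}.$$
Superscripts on arrays are indices, not powers.

### 2.1 Marked words

An *m-Dyck word of size n* has n letters U, each worth +m, and mn letters D, each worth −1, with all partial sums nonnegative. A Dyck word is a 1-Dyck word. The *height* of a letter is the larger of the partial sums just before and just after it. A *peak* is a factor UD. A *marked word* is an m-Dyck word with any subset of its peaks marked. Then

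$$
T_n^{(m)}(\alpha,\delta)=\sum_{\substack{\text{marked words}\\ \text{of size }n}}\ \prod_{U\text{ unmarked}}\alpha_{\operatorname{ht}(U)}\prod_{U\text{ marked}}\delta_{\operatorname{ht}(U)}. \tag{3}
$$

Indeed, read the word backwards and treat each marked peak as one step. This gives a path with steps (1,1), (1,−m) and (2,1−m), whose weights from height i are 1, $\alpha_i$ and $\delta_{i+1}$. That is the definition of $T_n^{(m)}$ in [PSZ]. For m = 1 it is the Schröder-path expansion of (1); see [BDS, §4.1].

### 2.2 Balanced set partitions

An *arc system* is a finite set of intervals [i,j], i ≤ j, with distinct left ends and distinct right ends. Let A = [i,j] and A′ = [i′,j′] be arcs.

- If i′ < i ≤ j′ < j, then A′ *crosses A from the left*, and A crosses A′ from the right.
- If i′ < i ≤ j < j′, then A′ *encloses* A.

The system is **p-balanced** if, for each arc, the numbers of arcs crossing it from the left and from the right are congruent modulo p. Every system is 1-balanced. A system is 2-balanced exactly when every arc crosses an even number of others.

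The *color* c(A) ∈ {0,…,p−1} is the residue modulo p of the number of arcs that cross A from the left or enclose it. Among the arcs of the same color as A, let cr(A) count those crossing A from the left, and let ne(A) count those enclosing A.

The arcs of a set partition are the intervals [i,j] with i < j consecutive in a block, together with [i,i] for each singleton {i}. An arc is *initial* if it is the first arc of a non-singleton block. Let $\Pi_n^{(p)}$ be the set of p-balanced partitions with n arcs, on any ground set [N] = {1,…,N}. Necessarily n ≤ N ≤ 2n.

**Theorem 1.** *For every p ≥ 1,*
$$
\sum_{\pi\in\Pi_n^{(p)}}\ \prod_{A\text{ initial}}\mathsf a^{c(A)}_{\operatorname{cr}(A),\operatorname{ne}(A)}\prod_{A\text{ not initial}}\mathsf d^{c(A)}_{\operatorname{cr}(A),\operatorname{ne}(A)}=T_n(\alpha,\delta),
$$
*where $\alpha_{1+kp+c}=\langle\mathsf a^c\rangle_k$ and $\delta_{1+kp+c}=\langle\mathsf d^c\rangle_k$.*

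To obtain (2), specialize to
$$
\mathsf a^c_{i,0}=x_c,\quad \mathsf d^c_{i,0}=y_c,\qquad \mathsf a^c_{i,j}=u_c,\quad \mathsf d^c_{i,j}=v_c\quad(j\ge1). \tag{4}
$$
The 4p variables then count arcs by color, by whether they are initial, and by whether an arc of their own color encloses them.

In particular, $|\Pi_n^{(p)}|$ has the T-fraction with $\alpha_h=\delta_h=\lceil h/p\rceil$. Taking p = 2 answers Open Problem 1.1:

> The sequence 1, 2, 6, 24, 124, 800, … counts the set partitions with n arcs in which every arc crosses an even number of others.

For n = 2 these partitions are 1|2, 1|23, 12|3, 13|2, 12|34 and 14|23. For n = 3 there are 22 without crossings, together with 14|25|36 and 135|24.

### 2.3 Tied trees

Take an increasing (m+1)-ary tree on [n]. Each vertex v has m+1 child positions, or *sockets*, denoted (v,m),…,(v,0) from left to right. Add a vertex 0 with a single socket (0,0), which holds vertex 1 if n ≥ 1. Arrange the sockets and the vertices 1,…,n on a line:

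$$
(0,0),\ \mathbf 1,\ (1,m),\dots,(1,0),\ \mathbf 2,\ \dots,\ \mathbf n,\ (n,m),\dots,(n,0). \tag{5}
$$

A *tie* joins an occupied socket to the next socket in (5), which must be empty. A **tied tree** is a tree with any set of ties.

Each of the n edges gives an arc in (5), from its socket to its child. Let $\mathcal T_n^{m,r}$ be the set of tied trees whose arc system is r-balanced. For r = 1 this is the set of all tied trees. Edges inherit the color (modulo r) and the statistics cr and ne from their arcs.

First let m = 1, so that (v,1) is the left socket of v and (v,0) is the right socket. Assign each v ∈ [n] a *class* according to its left socket:

| left socket | not in a tie | in a tie |
|---|---|---|
| occupied | $\mathsf a$ | $\mathsf f$ |
| empty | $\mathsf b$ | $\mathsf e$ |

Let c(v) be the color of the edge entering v. List the edges of color c(v) that have parent < v and child ≥ v, in their left-to-right order in the plane tree. If v has class $\mathsf e$, rotate the list cyclically so that the right edge of v−1 comes first. (Section 4 shows that this edge is in the list.) Let nid(v) and croix(v) be the numbers of edges listed before and after the edge entering v.

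**Theorem 2.** *Give a vertex v of class $\mathsf x\in\{\mathsf a,\mathsf b,\mathsf e,\mathsf f\}$ the weight $\mathsf x^{c(v)}_{\operatorname{croix}(v),\operatorname{nid}(v)}$, and give a tree the product of its vertex weights. For every r ≥ 1, the total weight of $\mathcal T_n^{1,r}$ is $T_n(\alpha,\delta)$, where for ℓ = kr+c and 0 ≤ c < r,*
$$
\alpha_{2\ell+1}=\langle\mathsf b^c\rangle_k,\quad
\alpha_{2\ell+2}=\langle\mathsf a^c\rangle_k,\quad
\delta_{2\ell+1}=\langle\mathsf e^c\rangle_k,\quad
\delta_{2\ell+2}=\langle\mathsf f^c\rangle_k .
$$

Section 5 shows that the main theorem of [BDS] is the case r = 1 with $\mathsf e_{i,j}=0$ for j > 0. Without that restriction, the eight quasi-affine parameters count the vertices of the four classes with nid = 0 and with nid > 0.

For general m, an edge of color c in a socket (v,s) has *type* τ = (m+1)c+s.

**Theorem 3.** *Let m, r ≥ 1 and p = (m+1)r. Give an edge A of type τ the weight $\mathsf d^\tau_{\operatorname{cr}(A),\operatorname{ne}(A)}$ if its socket is in a tie, and $\mathsf a^\tau_{\operatorname{cr}(A),\operatorname{ne}(A)}$ otherwise. The total weight of $\mathcal T_n^{m,r}$ is $T_n^{(m)}(\alpha,\delta)$, where*
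$$
\alpha_{m+kp+\tau}=\langle\mathsf a^\tau\rangle_k,\qquad \delta_{m+kp+\tau}=\langle\mathsf d^\tau\rangle_k\qquad(0\le\tau<p).
$$

Again (4) gives (2) with all 4p parameters free.

By [PSZ, §9], every minor of the Hankel matrix $(T^{(m)}_{i+j})_{i,j\ge0}$ is a polynomial in α and δ with nonnegative coefficients. Hence the polynomial sequences in Theorems 1–3 are coefficientwise Hankel-totally positive.

### 2.4 Asymptotics

**Theorem 4.** *Let ρ = 2 log 2 − 1. For every fixed p ≥ 1,*
$$
|\Pi_n^{(p)}|\sim\frac{\sqrt2\,(2\pi n)^{p/2-1}\,n!}{(p\rho)^{n+p/2}}\qquad(n\to\infty).
$$

Thus the sequence of Open Problem 1.1 is asymptotic to $\sqrt2\,n!/(4\log2-2)^{n+1}$. At n = 10 this is about $8.767\times10^7$, and the exact value is 87,769,632.

## 3. Balanced matchings and the proof of Theorem 1

A *matching of shape W*, where W is a Dyck word, pairs each U of W with a distinct later D. If a letter of W has height kp+c+1, with 0 ≤ c < p, say that it has *color c* and *rank k*.

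**Lemma 5.** *Fix a Dyck word W.*

(a) *A matching of shape W is p-balanced if and only if each arc joins two letters of the same color. This is then the color of the arc.*

(b) *Each p-balanced matching of shape W arises exactly once by scanning W from left to right and, at each D of color c and rank k, closing one of the open arcs of color c. There are exactly k+1 such arcs.*

(c) *In a p-balanced matching, an arc starting at a letter of rank k has cr + ne = k. Recording ne at each U is a bijection from the p-balanced matchings of shape W to $\prod_U\{0,\dots,\operatorname{rank}(U)\}$.*

*Proof.* Suppose an arc is crossed by L arcs from the left and R arcs from the right, and is enclosed by E arcs. Its U has height 1+L+E, and its D has height 1+R+E. This proves (a).

Consider a prefix of W with sum h. In this prefix, the number of U's of height j minus the number of D's of height j is 1 if j ≤ h, and 0 otherwise. Let $W_c$ be the subword of letters of color c. The corresponding prefix of $W_c$ therefore has sum
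$$\#\{1\le j\le h:\ j\equiv c+1 \pmod p\}.$$
So $W_c$ is a Dyck word, and a letter of rank k has height k+1 in $W_c$. By (a), a balanced matching is an independent choice of a matching of each $W_c$. This proves (b).

For (c), scan $W_c$ and keep its open arcs listed in the order in which they will close. At a D, the first arc of the list closes. At a U of rank k, the new arc is inserted into a list of k arcs, in any of k+1 positions. The arcs before it cross it from the left, and those after it enclose it. Every sequence of insertion positions gives exactly one matching, and the matching determines the positions. ∎

**Proof of Theorem 1.** Take a set partition with n arcs. Whenever a point i is both a left end and a right end, split it into adjacent points $i^-<i^+$. Move the left end to $i^-$ and the right end to $i^+$, and mark the pair $i^-i^+$. The result is a matching whose shape is a marked Dyck word of size n.

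This is a bijection. Indeed, contracting the marked peaks of any such matching gives an arc system in which every point is an end of some arc. Its components are increasing paths and isolated loops, and these are the blocks of a unique partition.

Splitting preserves the order of the left ends, the order of the right ends, and the truth of each inequality "left end ≤ right end". It therefore preserves crossing, enclosing, balance, color, cr and ne. An arc is initial exactly when its left end is not a right end, that is, when its U is unmarked.

Fix the marked word and sum over balanced matchings using Lemma 5(c). A letter U of height 1+kp+c contributes $\langle\mathsf a^c\rangle_k$ if unmarked and $\langle\mathsf d^c\rangle_k$ if marked. Now apply (3). ∎

## 4. Proofs of Theorems 2 and 3

Let O be any set of n sockets in (5). Form two words:

- W(O) has a U for each socket in O and a D for each vertex 1,…,n, in the order (5). Its letters are worth ±1.
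- Ω(O) has one letter for each socket except the last. The letter is U, worth +m, if the socket is in O, and D otherwise.

The increasing trees whose occupied sockets are O are exactly the matchings of shape W(O). Indeed, such a matching assigns to every vertex its own socket of a smaller vertex.

Let o(v,s) be the number of members of O strictly before (v,s). The socket (v,s) is preceded by v vertices and by (m+1)v−s sockets. Just before it, the partial sum of W(O) is therefore o(v,s)−v, and the partial sum of Ω(O) is

$$
(m+1)\bigl(o(v,s)-v\bigr)+s. \tag{6}
$$

Since 0 ≤ s ≤ m, one of these sums is nonnegative exactly when the other is. Every vertex is immediately followed by a socket, so it suffices to test W(O) at sockets. At the last socket (n,0), nonnegativity says that this socket is not in O, and then (6) is zero.

Consequently W(O) is a Dyck word if and only if Ω(O) is an m-Dyck word of size n. Every m-Dyck word of size n arises from exactly one O.

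The possible ties are exactly the peaks of Ω(O). The last socket is never in a tie, because vertex n is a leaf. Thus:

> An element of $\mathcal T_n^{m,r}$ is the same as a marked m-Dyck word Ω(O) of size n together with an r-balanced matching of shape W(O).

**Proof of Theorem 3.** Fix the marked word. Consider an occupied socket (v,s), and write o(v,s)−v = kr+c with 0 ≤ c < r. Its letter in W(O) has color c and rank k, so its edge has type τ = (m+1)c+s. By (6), its letter in Ω(O) has height
$$m+(m+1)(kr+c)+s=m+kp+\tau.$$
Sum over matchings using Lemma 5(c), with modulus r. This letter contributes $\langle\mathsf d^\tau\rangle_k$ if marked and $\langle\mathsf a^\tau\rangle_k$ otherwise. Now apply (3). ∎

**Proof of Theorem 2.** Fix the marked word. This fixes the class of each vertex v, and also its *level* ℓ = o(v,1)−v, the number of edges with parent < v < child. Write ℓ = kr+c. The letter D of v in W(O) has height ℓ+1, hence color c and rank k. In particular c(v) = c.

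Build the matching as in Lemma 5(b). When we reach v, the tree on {0,…,v−1} is known. The k+1 open arcs of color c are the edges in the list that defines nid(v). Their left-to-right order is also known, since they occupy specified sockets of that tree.

If v has class $\mathsf e$, the right socket of v−1 is occupied. Its letter in W(O) immediately precedes the letter of v, so the two letters have the same height and color. The right edge of v−1 is therefore in the list, and the rotation is well defined.

In all cases, the k+1 choices at v realize each pair (croix, nid) with sum k exactly once, whatever the earlier choices were. So the sum over matchings is a product, in which a vertex of class $\mathsf x$ and level kr+c contributes $\langle\mathsf x^c\rangle_k$.

By (6), left sockets are exactly the letters of Ω(O) that start from an odd partial sum. For a vertex of level ℓ, that sum is 2ℓ+1. Hence:

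- vertices of level ℓ and class $\mathsf a$ (respectively $\mathsf f$) correspond to the unmarked (respectively marked) U's of height 2ℓ+2;
- vertices of level ℓ and class $\mathsf b$ (respectively $\mathsf e$) correspond to the unmarked (respectively marked) D's of height 2ℓ+1.

At each height, a marked Dyck word has equally many marked U's and marked D's, and equally many unmarked U's and unmarked D's. We may therefore move the weights of the D's to U's of the same height. The result is the summand in (3). ∎

## 5. The theorem of Bitonti, Deb and Sokal as a special case

An IRT on [0,n] is an increasing ternary tree whose vertices are labeled by intervals partitioning [0,n]. A vertex with a middle child has no other child and only one label. The root has at most one child, in a fixed position. It is called a left child in [BDS], and we treat it as a right child.

Expand an IRT into a tied binary tree as follows.

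- Replace a vertex V = {l,…,l+j} by a chain of right edges l → l+1 → ⋯ → l+j. Tie the socket of each chain edge to the empty left socket of its child.
- Attach the left subtree of V to l, and the right subtree to l+j.
- Put a middle child in the left socket, and tie that socket to the empty right socket.

This is a bijection onto the tied trees in which each vertex v of class $\mathsf e$ is the right child of v−1. The inverse contracts these edges and turns the child of each class-$\mathsf f$ vertex into a middle child. For r = 1, the image is thus defined by the condition nid(v) = 0 for all v of class $\mathsf e$.

For a non-root vertex V, the edges with parent < l < child correspond to the edges of the IRT with parent < V < child, in the same planar order. So l has the statistics lev, croix and nid that [BDS] assigns to V. Here preorder, postorder and inorder traversal all induce the planar order. Our proof also applies to any other ordering rule determined by the part of the tree already built, which is the property used in the inverse bijection of [BDS].

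Put k = lev(V)+1 if V has a left child, and k = lev(V) otherwise; for the root, k = 0. The vertices l+1,…,l+j then have class $\mathsf e$ and level k. The weight of V in [BDS, Theorem 3.18] is the product of three factors:

1. the factor $(\mathsf e_k)^j$;
2. unless V is the root, a factor $\widehat{\mathsf a}$, $\mathsf f$ or $\widehat{\mathsf b}$ with subscripts (croix, nid), according as V has a left child, a middle child, or neither;
3. unless V contains n or has a middle child, a factor $\mu_k$ if V has a right child and $\nu_{k-1}$ if not.

By (6), the factors $\mu_k$ correspond to the unmarked U's of height 2k+1 in Ω. These are as numerous as the class-$\mathsf b$ vertices of level k. Similarly, the factors $\nu_{k-1}$ correspond to the unmarked D's of height 2k, which are as numerous as the class-$\mathsf a$ vertices of level k−1.

Therefore the specialization
$$
r=1,\quad \mathsf a_{i,j}=\nu_{i+j}\widehat{\mathsf a}_{i,j},\quad \mathsf b_{i,j}=\mu_{i+j}\widehat{\mathsf b}_{i,j},\quad \mathsf e_{i,0}=\mathsf e_i,\quad \mathsf e_{i,j}=0\ \ (j>0)
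$$
gives every IRT its weight from [BDS], and gives all other tied trees weight zero. Theorem 2 becomes [BDS, Theorem 3.18].

## 6. Proof of Theorem 4

Let pk(W) be the number of peaks of W, and put $Z_n=|\Pi_n^{(1)}|$. By Theorem 1 and (3),
$$
|\Pi_n^{(p)}|=\sum_W2^{\operatorname{pk}(W)}\prod_U\lceil \operatorname{ht}(U)/p\rceil, \tag{7}
$$
where W runs over Dyck words of size n. We compare this sum with the case p = 1.

We use two known facts about the number $s_n$ of phylogenetic trees (labelled hierarchies) with n leaves:

- $s_{n+1}=T_n(\alpha,\delta)$ for $\alpha_h=h$ and $\delta_h=h-1$ [ES, Theorem 1.1];
- $s_n/n!\sim\rho^{1/2-n}/(2\sqrt{\pi n^3})$ [FS, pp. 472–474].

In this T-fraction, a level step at height h has weight h, as does a valley DU starting at height h. So $s_{n+1}=\sum_W 2^{\#\text{valleys}}\prod_U\operatorname{ht}(U)$. A nonempty Dyck word has one more peak than it has valleys. Thus $Z_n=2s_{n+1}$ for n ≥ 1, and
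$$
Z_n\sim \frac{n!\,\rho^{-n-1/2}}{\sqrt{\pi n}}. \tag{8}
$$
In particular $Z_j/(jZ_{j-1})$ is bounded below by a positive constant. Since $n!/(n-k)!\ge(n/e)^k$, there is a constant C such that
$$
Z_{n-k}/Z_n\le(C/n)^k\qquad(1\le k\le n). \tag{9}
$$

Choose W at random with probability $2^{\operatorname{pk}(W)}\prod_U\operatorname{ht}(U)/Z_n$. Write $\mathbb P_n$ and $\mathbb E_n$ for probability and expectation. Let H be the maximum height, and let $N_h$ be the number of U's of height h. For η > 0 and integers q ≥ 1, define

$$
M_h=\max(N_h-1,0),\qquad S=\sum_h\frac{M_h}h,\qquad S_\eta=\sum_{h\le\eta n}\frac{M_h}h,
$$
$$
Y_q=\prod_h\Bigl(1+\frac qh\Bigr)^{N_h}=\binom{H+q}{q}\prod_h\Bigl(1+\frac qh\Bigr)^{M_h}.
$$

### Step 1. All exponential moments of S are bounded, and H → ∞ in probability

The injection $W\mapsto U^qWD^q$ multiplies weights by $q!\,Y_q$. Hence
$$
q!\,\mathbb E_nY_q\le Z_{n+q}/Z_n\sim(n/\rho)^q. \tag{10}
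$$
Since $(1+q/h)^h\ge1+q$, we have $q!\,Y_q\ge H^q(1+q)^S$. Also, by (9) with k = n,
$$\mathbb P_n(H\le\lambda n)\le 8^n(\lambda n)^n/Z_n\le(8C\lambda)^n.$$

Take $\lambda=1/(8C(1+q))$. The last bound shows that H → ∞ in probability. Since S ≤ n, the event H ≤ λn contributes at most 1 to $\mathbb E_n(1+q)^S$. By (10), its complement contributes O(1). As q is arbitrary, the claim follows.

### Step 2. For η ≤ 1/(16C), we have $\mathbb E_nS_\eta=O(\eta+1/n)$ uniformly

A *dip at h* is a nonempty factor that starts and ends at partial sum h and stays below h in between. Each U of height h except the first ends one dip, so there are $M_h$ dips at h.

Deleting a dip with k letters U leaves a Dyck word of size n−k with a distinguished visit to h. There are at most $4^k$ possible dips. Inserting one adds at most k+1 peaks, so it multiplies the weight by at most $2^{k+1}h^k$. A word visits h exactly $N_h+N_{h+1}$ times. Therefore
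$$
\mathbb E_nS_\eta\le\sum_{k=1}^{n-1}2\cdot8^k(\eta n)^{k-1}\frac{Z_{n-k}}{Z_n}\ \mathbb E_{n-k}\sum_{h\le\eta n}(N_h+N_{h+1}).
$$
The inner sum is at most 2(ηn+1)(1+S). Step 1 and (9) now prove the claim.

We have $\sum_hM_h/h^2\le S_\eta+S/(\eta n)$. Letting n → ∞ and then η → 0 gives
$$
\mathbb E_n\sum_h M_h/h^2\to0,\qquad\text{and in particular}\qquad \mathbb P_n(M_1=0)\to1. \tag{11}
$$

### Step 3. $Y_1/n\to1/\rho$ in probability

The words of size n+1 with $M_1=0$ are exactly the words UWD. So (8) and (11) give $\mathbb E_nY_1\sim n/\rho$.

Since $Y_1\le(n+1)e^S$, Step 1 shows that $(Y_1/n)^2$ is uniformly integrable. The ratio
$$
\frac{2Y_2}{Y_1^2}=\frac{H+2}{H+1}\prod_h\Bigl(1-\frac1{(h+1)^2}\Bigr)^{M_h}
$$
is bounded, and tends to 1 in probability by Step 1 and (11). By (10) with q = 2, it follows that $\limsup\mathbb E_n(Y_1/n)^2\le\rho^{-2}$. So the variance of $Y_1/n$ tends to zero.

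### Step 4. If $\zeta^p=1$ and ζ ≠ 1, then $\sum_hM_h\zeta^h/h\to0$ in probability

**Lemma 6.** *Let $(g_1,\dots,g_K)$ be a random sequence of nonnegative integers with sum G, chosen with probability proportional to $2^J$, where J is its number of nonzero terms. Put*
$$\Sigma=\sum_{i=1}^K\zeta^{\,i-1-g_1-\dots-g_{i-1}}.$$
*Then $\mathbb E|\Sigma|\le K\omega_K$, where $\omega_K$ does not depend on G and tends to 0 as K → ∞.*

*Proof.* The sum Σ splits into at most G+1 geometric progressions of ratio ζ, each with sum of modulus at most p. This settles the case $G\le K^{3/4}$.

Otherwise let $L=\min(K,G)\ge K^{3/4}$. The total weight of the sequences with J = j is $2^j\binom Kj\binom{G-1}{j-1}$. This at least doubles from j to j+1 as long as j+1 ≤ L/2. Hence $\mathbb P(J\le L/4)=O(2^{-L/4})$.

Fix i < i′ with $d=\min(i'-i,\ K-i'+i)\ge\sqrt K$. Choose a set I of d indices in [i, i′−1], and pair them with d distinct indices outside this interval. Condition on the sum of each pair and on all unpaired terms. The pairs are then independent.

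In a pair with sum s ≥ 1, the term indexed by I takes the values 0,…,s with weights proportional to 1,2,…,2,1. This is the law of a uniform element of {0,…,s−1} plus an independent fair bit. So for that term g we have $|\mathbb E\zeta^g|\le|1+\zeta|/2<\kappa$, for some fixed κ < 1. Consequently
$$|\mathbb E\,\zeta^{g_i+\dots+g_{i'-1}}|\le\mathbb E\,\kappa^{J_I},$$
where $J_I$ is the number of nonzero terms indexed by I.

Given a value J > L/4, the variable $J_I$ is hypergeometric. Its mean is at least $K^{1/4}/4$, and its variance is at most its mean. Chebyshev's inequality gives $\mathbb E\kappa^{J_I}=o(1)$, uniformly in G, i and i′. Only $O(K^{3/2})$ pairs (i,i′) were excluded, so $\mathbb E|\Sigma|^2=o(K^2)$. ∎

Let $h_i$ be the height of the i-th U of W, and let $g_i$ be the number of D's immediately following it. Then $h_{i+1}=h_i+1-g_i$, $\sum_i g_i=n$, and pk(W) is the number of nonzero $g_i$.

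Fix a small η > 0. Choose a Lipschitz function φ on [0,1] that vanishes on [0,η/2] and satisfies 0 ≤ φ(x) ≤ 1/x, with φ(x) = 1/x for x ≥ η. Put
$$R=\frac1n\sum_{i=1}^n\varphi(h_i/n)\,\zeta^{h_i}.$$
Summation by parts gives $\sum_{h\le H}\varphi(h/n)\zeta^h=O_\eta(1)$. Hence
$$\Bigl|\sum_hM_h\zeta^h/h-R\Bigr|\le S_\eta+O_\eta(1/n).$$
By Step 2, it suffices to show that $\mathbb E_n|R|\to0$ for each fixed η.

Fix K, and cut the indices into consecutive blocks of length K, discarding fewer than K indices. For a given block, condition on all $g_i$ outside it. This fixes the first height h of the block, the sum G of its $g_i$, and all heights outside it.

The blocks with $G>K^2$ contain at most n/K indices in total. In a block with $G\le K^2$, all heights are $h+O(K^2)$. So we may replace $\varphi(h_i/n)$ by φ(h/n), with error $O_{\eta,K}(1/n)$.

If moreover φ(h/n) ≠ 0, then h > ηn/2. For large n, every sequence with sum G is then admissible in the block, and the product of its heights is $h^K(1+o(1))$, uniformly. So the conditional law of the block is within a factor 1+o(1) of the law in Lemma 6. Altogether,
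$$\limsup_{n\to\infty}\mathbb E_n|R|\le(\omega_K+1/K)\max\varphi.$$
Letting K → ∞ completes Step 4.

### Step 5. Conclusion

Let θ = (p−1)/2. Write $p\lceil h/p\rceil=h+\theta+\varepsilon(h)$, where ε has period p and mean zero. Define
$$
\gamma_h=\frac{p\lceil h/p\rceil}{h}\Bigl(1+\frac1h\Bigr)^{-\theta},\qquad\text{so that}\qquad \log\gamma_h=\frac{\varepsilon(h)}h+O(h^{-2}).
$$
The product $\prod_h\gamma_h$ converges, and Stirling's formula gives its value:
$$
\lim_{k\to\infty}\frac{p^{pk}\,(k!)^p}{(pk)!\,(pk+1)^\theta}=(2\pi)^\theta p^{-p/2}.
$$
By (7), $|\Pi_n^{(p)}|=p^{-n}Z_n\,\mathbb E_nX$, where
$$
X=Y_1^\theta\cdot\prod_{h\le H}\gamma_h\cdot\prod_h\gamma_h^{M_h}.
$$

The function ε is a linear combination of the functions $\zeta^h$ of Step 4. So the last product tends to 1 in probability, by Step 4 and (11). With Steps 1 and 3, this gives
$$X/n^\theta\to(2\pi/\rho)^\theta p^{-p/2}\quad\text{in probability}.$$
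Moreover $X/n^\theta\le C'e^{C'S}$ for a constant C′. By Step 1, these variables are uniformly integrable, so their expectations converge to the same limit. Combining this with (8) proves Theorem 4. ∎
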